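# Distinguished classes and elliptic Weyl group elements in an arbitrary reductive group

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Throughout, $G$ is a reductive group, not necessarily connected, over an algebraically closed field $\mathbf k$ of characteristic $p\ge0$, and $D$ is a connected component of $G$. We denote by $\mathcal B$ the variety of Borel subgroups of the identity component $G^0$, and we abbreviate $gBg^{-1}$ to $gB$. Let $W$ be the Weyl group, with simple reflections $I$ and length function $l$. Let $\mathcal O_w\subset\mathcal B\times\mathcal B$ be the set of pairs in relative position $w$.

Conjugation by $D$ induces an automorphism $\epsilon$ of $(W,I)$. An orbit $C$ of the action $w\mapsto x^{-1}w\epsilon(x)$ is an *elliptic class* if it meets no proper $\epsilon$-stable standard parabolic subgroup $W_J$. For such $C$, choose $w\in C$ of minimal length $l_C$. For a $G^0$-conjugacy class $\mathbf c\subset D$ put
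$$\mathfrak B_w=\{(g,B)\in D\times\mathcal B;\ (B,gB)\in\mathcal O_w\},\qquad \mathfrak B_w^{\mathbf c}=\mathfrak B_w\cap(\mathbf c\times\mathcal B).$$
Let $D_C$ be the image of $\mathfrak B_w$ in $D$. Following Lusztig [L4], we write $C\clubsuit\mathbf c$ if $\mathfrak B_w^{\mathbf c}$ is one $G^0$-orbit. We write $C\diamond\mathbf c$ if it is a nonempty finite union of $G^0$-orbits. None of this depends on the choice of $w$, by [L3, 1.15(a)].

**0.2.** An element $g\in D$, or its class, is *distinguished* if every torus of $G^0$ commuting with $g$ is central in $G^0$. The main theorem of [L4] reads as follows.

(a) *Let $G^0$ be almost simple and $|G/G^0|\le2$. In exceptional type, suppose also that $G=G^0$ and that $p$ is zero or good. Then each distinguished class $\mathbf c$ satisfies $C\clubsuit\mathbf c$ for at least one elliptic class $C$.*

This leaves out the exceptional groups in bad characteristic, the outer component of $E_6$, and triality. The uniqueness of $C$ is announced in [L4] but not proved there. We remove all the hypotheses and prove uniqueness.

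**Theorem 0.3.** *Let $G$, $D$ and $p$ be arbitrary. For every distinguished class $\mathbf c\subset D$ there is exactly one elliptic class $C$ such that $C\clubsuit\mathbf c$.*

For unipotent classes this is due to Lusztig [L1, L2, L3]; see 1.3. We use that case, and we use 0.2(a) for existence in the classical types. Existence in all the remaining types is proved in §2 and §3. We need no new machine computation, although the unipotent case relies on one in exceptional types.

**0.4.** Uniqueness holds in a stronger form and for all classes. Recall that Lusztig [L5] partitions a connected reductive group into *strata*. They are indexed by a set of irreducible representations of $W$ which does not depend on $\mathbf k$. The stratum of an element with Jordan decomposition $su$ is found by truncated induction of the Springer representation of $u$ in the connected centralizer of $s$.

**Theorem 0.5.** (a) *For any class $\mathbf c\subset D$ there is at most one elliptic class $C$ such that $C\diamond\mathbf c$.*

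(b) *Let $G$ be connected and $C$ elliptic. Then $D_C$ is a union of strata, and the representations indexing these strata do not depend on $\mathbf k$. The classes $\mathbf c$ with $C\diamond\mathbf c$ form exactly one stratum, namely the one containing the smallest unipotent class of $D_C$.*

This is proved in §4. For connected $G$ it computes the class $C$ of Theorem 0.3 from $\mathbf c$. The example in 3.4 shows that $C\diamond\mathbf c$ need not imply $C\clubsuit\mathbf c$ when $\mathbf c$ is not distinguished.

**0.6.** The last assertion of 0.5(b) is the elliptic case of [L5, Theorem 5.2]. There it is obtained by computer for exceptional groups and announced for classical groups, where we know of no published proof. For connected groups, [L6, 0.3(a)] shows case by case that the stratum of a distinguished element contains a distinguished unipotent class in some characteristic. Sevostyanov [Se] relates strata to transversal slices over $\mathbf C$. Kamgarpour and Whitbread [KW] obtain, by computer, single-orbit results for unipotent classes and periodic braids.

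The use of Hecke algebras to count points of $\mathfrak B_w$ comes from [L1]. The argument in 2.6 adapts the theory of optimal cocharacters [Ke, CP] to a non-identity component. In §4 we use Deodhar's decomposition [De] and the decomposition theorem as in [BM].

## 1. Preliminaries

**1.0.** For $g\in\mathbf c$ put $\mathcal B_g^w=\{B\in\mathcal B;\ (B,gB)\in\mathcal O_w\}$. The $G^0$-orbits on $\mathfrak B_w^{\mathbf c}$ correspond to the $Z_{G^0}(g)$-orbits on $\mathcal B_g^w$.

Let $\theta$ be the automorphism induced by $g$ on the simply connected cover $G'$ of the derived group of $G^0$. In the adjoint group, the image of $G'^\theta$ is a subgroup of finite index in the image of $Z_{G^0}(g)$. Hence $g$ is distinguished exactly when $(G'^\theta)^0$ is unipotent. Moreover $C\diamond\mathbf c$ can be tested with $G'^\theta$, and transitivity of $G'^\theta$ on $\mathcal B_g^w$ implies $C\clubsuit\mathbf c$.

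All our objects, including strata, decompose according to the $\theta$-orbits on the simple factors of $G'$. If $\theta$ permutes $m$ factors cyclically, we may take $w$ in the Weyl group of the first factor. Projection to that factor replaces $\theta$ by $\theta^m$ and preserves the elliptic classes, the variety $\mathcal B_g^w$ and the fixed group; see [L3, 1.9]. So it suffices to prove Theorem 0.5, and existence in Theorem 0.3, in the following setting.

**1.1.** From now on $G^0$ is almost simple and simply connected, $G=G^0\rtimes\langle\delta\rangle$ and $D=G^0\delta$. Here $\delta$ is an automorphism of order $e\in\{1,2,3\}$ preserving a pinning with Borel subgroup $B_0=TU$. These data are defined over $\mathbf Z$, and we shall vary $\mathbf k$. We call $D$ *exceptional* if $G^0$ has exceptional type or $e=3$.

The group $T_0=T^\delta$ is a torus, say of dimension $r$, and $T=T_0\cdot(1-\delta)T$. We write $Z(g)$ for $Z_{G^0}(g)$ and $\mathcal B_g$ for $\{B;\ gB=B\}$. We use the following facts from [St, §7, §8] and [Sp, I.4, II.1, II.10].

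(a) Every element of $G$ normalizes a Borel subgroup. A semisimple element also normalizes a maximal torus of that Borel subgroup, and its centralizer in $G^0$ is connected and reductive.

(b) Only finitely many classes have semisimple parts in a given class.

(c) For $g\in D$, the variety $\mathcal B_g$ has pure dimension $d_g$, where $\dim Z(g)=2d_g+r$.

**1.2.** Let $C$ be elliptic. By [GKP, HN] we can, and do, choose $w$ so that some product $w\cdot\epsilon(w)\cdots\epsilon^{n-1}(w)$, computed in the braid monoid, is left divisible by the longest element. The following is essentially known from [L1, §5] and [HL]; we include the short proof.

(a) *The projection $\mathfrak B_w\to D$ is smooth of relative dimension $l_C$, also over $\mathbf Z$. In particular $D_C$ is open.*

(b) *The stabilizer in $G^0$ of a point of $\mathfrak B_w$ embeds in the finite group $T^{w\delta}$.*

Let $(g,B)\in\mathfrak B_w$. Consider the sequence $B,gB,\dots,g^nB$, and let $\mathfrak b_i$ be the Lie algebra of $g^iB$. A defining relation of the braid monoid inserts or deletes a term $B''$ between two terms $B',B'''$, with additive lengths. In that situation $B'\cap B'''\subset B''$ and $\mathfrak b''\subset\mathfrak b'+\mathfrak b'''$. Thus neither the intersection of the terms nor the sum of their Lie algebras changes. By the choice of $w$ we reach a sequence whose first two terms are opposite. Hence $\bigcap_i g^iB$ lies in a maximal torus of $B$, and $\sum_i\mathfrak b_i=\mathfrak g$.

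The stabilizer of $(g,B)$ lies in this intersection, so it embeds in the torus quotient of $B$. Comparing its images in the torus quotients of $B$ and $gB$ shows that it is fixed by $w\delta$. This gives (b).

The variety $\mathfrak B_w$ is smooth of dimension $\dim D+l_C$. The image of the differential of the projection contains $\mathfrak b_0+(1-\mathrm{Ad}\,g)\mathfrak g$. It therefore contains every $\mathfrak b_i$, and so it is all of $\mathfrak g$. This gives (a) over a field. The statement over $\mathbf Z$ follows from the fibrewise criterion for smoothness.

For $g\in D_C$, the variety $\mathcal B_g^w$ thus has pure dimension $l_C$, and its $Z(g)$-orbits have dimension $\dim Z(g)$. Consequently:

(c) *$C\diamond\mathbf c$ holds if and only if $\mathbf c\subset D_C$ and $\dim Z(g)=l_C$ for $g\in\mathbf c$.*

**1.3.** Suppose that $e=1$ or $e=p$, so that $D$ contains unipotent elements. We quote [L3, Theorems 1.3, 1.14, 1.15].

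(a) *For elliptic $C$, there is a unipotent class $\Phi(C)\subset D_C$ lying in the closure of every unipotent class of $D_C$. One has $C\clubsuit\Phi(C)$. The map $\Phi$ is injective on elliptic classes, and its image contains all distinguished unipotent classes.*

Together with 1.2(c) this gives:

(b) *A unipotent class $\mathbf c$ satisfies $C\diamond\mathbf c$ only if $\mathbf c=\Phi(C)$.*

**1.4.** Let $g\in D$ have Jordan decomposition $su$, and put $H=Z(s)$. By 1.1(a) we can conjugate $g$ so that
$$g=vt\delta,\qquad t\in T_0,\quad v\in U\cap H,$$
where $(s,u)=(t\delta,v)$ if $p\ne e$, and $(s,u)=(t,v\delta)$ if $p=e$.

Let $A$ be the largest subtorus of $T_0$ that is central in $H$. It commutes with $g$. We call $g$ *isolated* if $A=1$. Distinguished elements are isolated.

If $p\ne e$, then $T_0$ is a maximal torus of $H$, and the isolated cases correspond to nodes of the affine diagram, twisted if $e>1$; see [Ka, Ch. 8]. If $p=e$, then $g$ is isolated exactly when the restricted roots that are trivial on $t$ have rank $r$. It follows that an isolated element with $e>1$ falls under one of three cases.

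(i) $p=e$ and $t=1$.

(ii) $p\ne e$ and the order of $t$ is a power of $e$.

(iii) $D$ has type ${}^2E_6$ (resp. ${}^3D_4$). If $p\ne e$, then $H$ has type $A_2A_2$ (resp. $A_1A_1$). If $p=e$, then $H$ has type $A_2^3$ (resp. $A_1^4$), and $\delta$ acts trivially on one factor and permutes the others cyclically.

## 2. Parabolic subgroups

**2.0.** A $\delta$-stable subset $J\subset I$ is *admissible* if any power of $\delta$ that stabilizes a connected component of $J$ fixes that component pointwise. Let $J$ be admissible. Let $P=LU_P$ be the standard parabolic subgroup of type $J$, and put $M=L^\delta$. The group $M$ is connected, being a Levi subgroup of $(G^0)^\delta$.

For an elliptic class $C$ and an element $z$ of the centre of $L$, put
$$X_{J,z}=\{(u,B)\in U_P\times\mathcal B;\ (B,uz\delta B)\in\mathcal O_w\}.$$
By 1.2(a), this variety is smooth over $U_P$. It is empty or of pure dimension $\dim U_P+l_C$.

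**Proposition 2.1.** *The number $m(C,J)$ of irreducible components of $X_{J,z}$ is independent of $\mathbf k$ and of $z$.*

By spreading out, we may assume that $z$ is defined over a finite field $\mathbf F_q$. By the Lang–Weil estimate, it suffices to show that $|X_{J,z}(\mathbf F_q)|$ is a polynomial in $q$ which depends on neither $p$ nor $z$.

Let $\mathcal B_P$ be the variety of Borel subgroups contained in $P$. Let ${}^JW$ be the set of shortest representatives of $W_J\backslash W$. Each $B\in\mathcal B$ determines a unique pair $(\beta,x)\in\mathcal B_P\times{}^JW$ with $(\beta,B)\in\mathcal O_x$. The $B$ with a given pair form one $U_P$-orbit, an affine space of dimension $l(x)$.

Since $z$ acts trivially on $\mathcal B_P$, the pair attached to $z\delta B$ is $(\delta\beta,\epsilon(x))$. So as $u$ runs over $U_P(\mathbf F_q)$, the subgroup $uz\delta B$ runs over all rational $B'$ with $(\delta\beta,B')\in\mathcal O_{\epsilon(x)}$. Each $B'$ is attained $q^{\dim U_P-l(x)}$ times. If $(\beta,\delta\beta)\in\mathcal O_y$, then $y\in W_J$ and $(\delta\beta,B)\in\mathcal O_{y^{-1}x}$. Therefore
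$$|X_{J,z}(\mathbf F_q)|=q^{\dim U_P}\sum_{x\in{}^JW,\ y\in W_J}\kappa_y\,[\,T_{\epsilon(x)}T_{w^{-1}}:T_{y^{-1}x}\,].$$
Here the bracket is a coefficient in the standard basis of the Hecke algebra with parameter $q$, and
$$\kappa_y=|\{\beta\in\mathcal B_P(\mathbf F_q);\ (\beta,\delta\beta)\in\mathcal O_y\}|.$$

Because $J$ is admissible, $\mathcal B_P$ is a product of varieties $\mathcal B_1^m$, where $\mathcal B_1$ is a flag variety and $\delta$ acts by a cyclic shift. Such a factor contributes $|\mathcal B_1(\mathbf F_q)|\,[T_{y_m}\cdots T_{y_1}:T_1]$ to $\kappa_y$, where the $y_i$ are the corresponding components of $y$. These are polynomials in $q$ independent of $p$ and $z$. The proposition follows.

**2.2.** We show:

(a) *Let $g\in U_Pz\delta$ satisfy $\dim Z(g)=\dim M=l_C$. Then $Z(g)\cap MU_P$ has exactly $m(C,J)$ orbits on $\mathcal B_g^w$.*

The connected group $MU_P$ acts on $U_Pz\delta$ by conjugation. The orbit of $g$ has dimension at least $\dim MU_P-\dim Z(g)=\dim U_P$, so it is open. Its inverse image in $X_{J,z}$ is dense, since $X_{J,z}\to U_P$ is an open map. By 1.2(b), each $MU_P$-orbit in this inverse image has dimension $\dim U_P+l_C$. So these orbits correspond to the irreducible components of $X_{J,z}$. They also correspond to the orbits in (a).

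**2.3.** For the rest of this section $D$ is exceptional. Let $\mathfrak h$ be the Lie algebra of $(G^0)^\delta$ in characteristic zero. Its simple roots correspond to the $\delta$-orbits in $I$.

We call $J$ *distinguished* if the diagram with weight $0$ on $J$ and weight $2$ elsewhere is the weighted Dynkin diagram of a distinguished nilpotent element of $\mathfrak h$ [BC]. Let $\lambda$ be the corresponding cocharacter of $T_0$. It gives gradings $\mathfrak g=\bigoplus\mathfrak g_i$ and $\mathfrak h=\bigoplus\mathfrak h_i$, with $\dim\mathfrak h_2=\dim\mathfrak h_0=\dim M$.

In Bourbaki's numbering, the distinguished subsets for $e>1$ are
$${}^2E_6:\ \emptyset,\ \{3,5\},\ \{2,3,5\},\ \{1,2,3,5,6\};\qquad {}^3D_4:\ \emptyset,\ \{1,3,4\}.$$
Thus every distinguished subset is admissible.

**Proposition 2.4.** *Let $J$ be distinguished. Take $p=0$ if $e=1$, and $p=e$ otherwise. Then $U_P\delta$ contains a distinguished unipotent element $g$ with $Z(g)\subset MU_P$ and $\dim Z(g)=\dim M$.*

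For $e=1$ this is part of the Bala–Carter theory. In 2.5 and 2.6 we assume $p=e>1$.

**2.5.** Let $U'\subset U_P$ be generated by the root subgroups of $\lambda$-weight at least $4$, so that $U_P/U'=\mathfrak g_2$. Put $N=\mathfrak g_2/(1-\delta)\mathfrak g_2$. The natural surjection $\eta:U_P\delta\to N$ is $M$-equivariant and invariant under $U_P$-conjugation. Since $\delta$ permutes a Chevalley basis of root vectors, $N$ is the reduction modulo $p$ of a lattice in $\mathfrak h_2$. In particular $\dim N=\dim M$.

Consider the polynomial on $\mathfrak h_2$
$$x\mapsto\prod_{i>0}\det\big((\mathrm{ad}\,x)^i:\mathfrak h_{-i}\to\mathfrak h_i\big)^i.$$
It is nonzero by $\mathfrak{sl}_2$-theory. It is a semi-invariant of $M$, of weight $\sum_\alpha\langle\alpha,\lambda\rangle\alpha$, the sum running over the roots of $\mathfrak h$. Scale it to be primitive on the lattice and reduce modulo $p$. We obtain a nonzero semi-invariant $f$ on $N$.

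Fix a positive definite form $(\,,\,)$ on the cocharacters of $T$, invariant under $W$ and $\delta$. After replacing $f$ by a power, its weight extends to a character $\chi$ of $P$ with $\langle\chi,\mu\rangle=c(\lambda,\mu)$ for all cocharacters $\mu$ of $T$, where $c>0$.

The $L$-conjugacy class $\mathbf d$ of $\delta$ is closed, since $\delta$ is quasi-semisimple [Sp, II.1.15]. Hence $Y=U_P\mathbf d$ is closed, irreducible and stable under $P$-conjugation. It consists of unipotent elements and has dimension $\dim P-\dim M$. Define $F$ on $Y$ by
$$F(xhx^{-1})=\chi(x)f(\eta(h))\qquad(x\in P,\ h\in U_P\delta).$$
This is well defined, because an element of $P$ which conjugates one point of $U_P\delta$ into $U_P\delta$ lies in $MU_P$. The map $L\times_M(U_P\delta/U')\to Y/U'$ is a bijective morphism onto a smooth variety. So, after replacing $f$ by a further power, $F$ is a regular function on $Y/U'$.

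**2.6.** We show:

(a) *If $g\in Y$, $F(g)\ne0$ and $g\in xYx^{-1}$ with $x\in G^0$, then $x\in P$.*

By the Bruhat decomposition we may assume that $x$ normalizes $T$. Let $\lambda',P',L',\mathbf d'$ be the conjugates of $\lambda,P,L,\mathbf d$ by $x$. Write $g=v'g'$ with $v'\in U_{P'}$ and $g'\in\mathbf d'$. Then $g'=\lim_{a\to0}\lambda'(a)g\lambda'(a)^{-1}$. Hence $g'$ normalizes $P$, and $v'\in P$.

It follows that $g''=\lim_{a\to0}\lambda(a)g'\lambda(a)^{-1}$ exists. It lies in the closed $L'$-orbit $\mathbf d'$. By [BMRT, Theorem 3.3], a limit along a cocharacter that stays in the original orbit is conjugate to the original point under the unipotent radical of the associated parabolic subgroup. Thus $g''$ is conjugate to $g'$ under $L'\cap U_P$. After conjugating $g$ by an element of that group, we may assume that $g'$ commutes with both $\lambda$ and $\lambda'$.

Modulo $U'$, the element $v'\in P\cap U_{P'}$ is a product of root elements whose roots $\alpha$ satisfy $\langle\alpha,\lambda\rangle\le2\le\langle\alpha,\lambda'\rangle$. Put $\mu=\lambda'-\lambda$. Then $\mu(a)g\mu(a)^{-1}$ has a limit in $Y/U'$ as $a\to0$. The value of $F$ on this element is $a^{c(\lambda,\mu)}F(g)$, so $(\lambda,\mu)\ge0$. Since $\lambda$ and $\lambda'$ have the same length, this forces $\lambda'=\lambda$. Hence $x\in L$, which proves (a).

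By 1.1(b), some class $\gamma$ meets $Y$ in a dense subset. Choose $g\in\gamma\cap U_P\delta$ with $F(g)\ne0$. By (a), the set $\gamma\cap Y$ is one $P$-orbit and $Z(g)\subset P$. Hence $Z(g)\subset MU_P$ and $\dim Z(g)=\dim P-\dim Y=\dim M$.

The $M$-orbit of $\eta(g)$ is dense in $N$, and $\dim N=\dim M$. So its stabilizer is finite, and therefore $Z(g)^0\subset U_P$. Thus $g$ is distinguished, and Proposition 2.4 is proved.

**2.7.** We deduce:

(a) *For every distinguished $J$ there is an elliptic class $C$ with the following property. Over any $\mathbf k$, if $z$ is central in $L$ and $g\in U_Pz\delta$ satisfies $\dim Z(g)=\dim M$, then the class $\mathbf c$ of $g$ satisfies $C\clubsuit\mathbf c$.*

Apply 1.3(a) to the element $g_0$ given by Proposition 2.4. We get $C$ such that $Z(g_0)$ is transitive on $\mathcal B_{g_0}^w$, and $l_C=\dim M$ by 1.2(c). As $Z(g_0)\subset MU_P$, 2.2(a) gives $m(C,J)=1$. By Proposition 2.1 this equality holds for all $\mathbf k$ and $z$. Applying 2.2(a) to $g$, we see that a subgroup of $Z(g)$ is transitive on $\mathcal B_g^w$.

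## 3. Exceptional groups

**3.1.** In this section $D$ is exceptional and $g=su=vt\delta$ is distinguished, with notation as in 1.4. We prove that the class $\mathbf c$ of $g$ satisfies $C\clubsuit\mathbf c$ for some $C$.

If $s$ is central in $G^0$, this follows from 1.3(a). If $\dim Z(g)=r$, it follows from 2.7(a) with $J=\emptyset$ and $z=t$.

These two cases cover $p=e>1$. Indeed, in case 1.4(iii) the group $Z(g)$ is isogenous to the centralizer of a unipotent element in a group of type $A_2A_2$ or $A_1A_1$. That element is distinguished, hence regular, so $\dim Z(g)=r$.

We may therefore assume that $p\ne e$, that $s$ is not central, and that $u$ is a non-regular distinguished unipotent element of the semisimple group $H$.

**3.2.** Simple factors of type $A$, and of type $B_3$ with $p\ne2$, have no non-regular distinguished classes. The affine diagrams then leave the following possibilities for $H$:
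$$F_4:\ C_3A_1,\ B_4;\qquad E_7:\ D_6A_1;\qquad E_8:\ E_7A_1,\ E_6A_2,\ D_5A_3,\ D_8;$$
$${}^2E_6:\ F_4,\ C_4;\qquad {}^3D_4:\ G_2.$$

The order of $s$ is prime to $p$. It is divisible by $3$ for $E_6A_2$ and $G_2$, and it is even in the other cases. So $p$ is bad for a simple factor of $H$ only when the factor and $p$ form one of the pairs $(E_6,2)$, $(G_2,2)$, $(E_7,3)$, $(F_4,3)$. In these four cases, as in characteristic zero or good characteristic, the distinguished unipotent classes are the Richardson classes of the distinguished parabolic subgroups [LiS].

Thus $u$ is a Richardson element for a distinguished parabolic subgroup of $H$ with Levi subgroup $M'\supset T_0$, and $\dim Z(g)=\dim M'$. The table lists all the cases. The second column gives the non-regular component of $u$, by its Jordan blocks in classical types. The third gives the root system of $M'$, a tilde indicating short roots. The fourth gives a distinguished nilpotent class of $\mathfrak h$ whose nodes of weight $0$ span a system of the same type. The entries are read off from the weighted Dynkin diagrams in [C2, 5.9].

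| $D$ | $u$ | $M'$ | class in $\mathfrak h$ | $\dim M'$ |
|---|---|---|---|---|
| $F_4$ | $C_3(4,2)$ | $\tilde A_1$ | $F_4(a_1)$ | 6 |
| | $B_4(5,3,1)$ | $A_1+\tilde A_1$ | $F_4(a_2)$ | 8 |
| $E_7$ | $D_6(9,3)$ | $A_1$ | $E_7(a_1)$ | 9 |
| | $D_6(7,5)$ | $2A_1$ | $E_7(a_2)$ | 11 |
| $E_8$ | $E_7(a_1)$, $E_6(a_1)$, $D_5(7,3)$, $D_8(13,3)$ | $A_1$ | $E_8(a_1)$ | 10 |
| | $E_7(a_2)$, $D_8(11,5)$ | $2A_1$ | $E_8(a_2)$ | 12 |
| | $E_7(a_3)$, $E_6(a_3)$, $D_8(9,7)$ | $3A_1$ | $E_8(a_3)$ | 14 |
| | $E_7(a_4)$ | $A_2+2A_1$ | $E_8(b_4)$ | 18 |
| | $D_8(7,5,3,1)$ | $A_2+3A_1$ | $E_8(a_5)$ | 20 |
| | $E_7(a_5)$ | $2A_2+A_1$ | $E_8(b_5)$ | 22 |
| ${}^2E_6$ | $F_4(a_1)$, $C_4(6,2)$ | $\tilde A_1$ | $F_4(a_1)$ | 6 |
| | $F_4(a_2)$ | $A_1+\tilde A_1$ | $F_4(a_2)$ | 8 |
| | $F_4(a_3)$ | $A_1+\tilde A_2$ | $F_4(a_3)$ | 12 |
| ${}^3D_4$ | $G_2(a_1)$ | $\tilde A_1$ | $G_2(a_1)$ | 4 |

(The $E_8$ list in the arXiv version of [L4, 3.1] omits the case $E_6(a_3)$ and places $E_7(a_4)$ at length 16 instead of 18. We do not use that list.)

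**3.3.** The roots of $H$ are the restrictions to $T_0$ of those roots $\alpha$ of $G^0$ for which the product of the values $\alpha'(t)$, over the $\delta$-orbit of $\alpha$, is $1$. In particular they are roots of $\mathfrak h$.

For each type in the third column, the subsystems of that type in the root system of $\mathfrak h$ form a single $W^\delta$-orbit [C1]. Let $J$ be the distinguished subset given by the fourth column. After conjugating by an element of $(G^0)^\delta$ that normalizes $T_0$, we may assume that $M'$ and $M=L^\delta$ have the same roots.

Then $\prod_{\alpha\in o}\alpha(t)=1$ for each $\delta$-orbit $o\subset J$. Conjugating by a suitable element of $T$, we may arrange that $s=z\delta$, where $\alpha(z)=1$ for all $\alpha\in J$. So $z$ is central in $L$.

Now $P\cap H$ is a parabolic subgroup of $H$ with Levi subgroup $L\cap H=M$. This Levi subgroup contains $T_0$ and has the roots of $M'$, so $M=M'$. A Richardson class depends only on the Levi subgroup [LS, 2.2]. Hence $u$ is $H$-conjugate to an element of $U_P\cap H$.

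So $\mathbf c$ meets $U_Pz\delta$ and $\dim Z(g)=\dim M$. By 2.7(a), we have $C\clubsuit\mathbf c$ for some $C$. Since 0.2(a) covers all non-exceptional $D$, existence in Theorem 0.3 is now proved.

**3.4.** Here is an example in which $C\diamond\mathbf c$ holds but $C\clubsuit\mathbf c$ fails. Let $D$ have type ${}^3D_4$, let $p=0$, and let $J$ consist of the central node. Let $C$ be the elliptic class with $l_C=4$. The characteristic polynomial of $w\delta$ is $(x^2-x+1)^2$ [GKP], so $T^{w\delta}=1$.

Take $g=u\delta$, with $u\in U_P$ subregular in $(G^0)^\delta=G_2$. By 3.3 and 1.2(b), the group $Z(g)$ acts simply transitively on $\mathcal B_g^w$. It also permutes transitively the three lines of long-root type in the Dynkin curve of $u$, and the stabilizer of one of them is $Z(g)\cap MU_P$. Hence $m(C,J)=3$ by 2.2(a).

For generic $z$ in the centre of $L$, the semisimple element $z\delta$ has centralizer $M$. If $\mathbf c$ is its class, then 2.2(a) shows that $\mathfrak B_w^{\mathbf c}$ has exactly three orbits.

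## 4. Uniqueness

**4.0.** We return to the general setting of 1.1. We use $\ell$-adic cohomology, with $\ell$ different from the characteristics under consideration, and we omit Tate twists. Let $\mathcal S=H^*_{G^0}(\mathcal B)=H_T^*(\mathrm{pt})$. This is the symmetric algebra over $\mathbf Q_\ell$ of the character lattice of $T$, and it does not depend on $\mathbf k$.

A *cycle of $g\in D$* is a $\mathbf Q_\ell$-linear combination $\xi$ of irreducible components of $\mathcal B_g$, all contained in one connected component. Integration over $\xi$ defines a linear form $[\xi]$ on $\mathcal S$, homogeneous of degree $d_g$. If $\xi$ is effective and nonzero, then $[\xi]\ne0$, as one sees by evaluating on a power of an ample class.

**Theorem 4.1.** *For each elliptic class $C$ there is an ideal $K_C\subset\mathcal S$, independent of $\mathbf k$, with the following property. If $\xi$ is a cycle of $g\in D$ and $[\xi]\ne0$, then*
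$$g\in D_C\iff[\xi]\text{ vanishes on }K_C.$$

**4.2.** For $t\in T_0$ let $X_t=X_{\emptyset,t}$, as in 2.0, with $T_0$ acting by conjugation. We define $K_C$ as the kernel of $\mathcal S\to H^*_{T_0}(X_t)$, and we show:

(a) *$K_C$ is independent of $\mathbf k$ and of $t$.*

Let $S$ be the connected scheme $T_0$ over $\mathbf Z[1/\ell]$. By 1.2(a), the $X_t$ are the fibres of a smooth morphism $X\to S$. Put $E_n=(\mathbf A^{n+1}-0)^r$, and consider the smooth morphism $\rho:X\times^{T_0}E_n\to S$. For large $n$, its fibres compute $H^*_{T_0}(X_t)$ in any given degree.

It suffices to prove that the sheaves $R^i\rho_!\mathbf Q_\ell$ are lisse. Indeed, Poincaré duality then shows that the $R^i\rho_*\mathbf Q_\ell$ are lisse and compatible with base change. A homogeneous element of $\mathcal S$ gives a section of one of these sheaves, and such a section vanishes either everywhere or nowhere.

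For $x\in W$ put $B_x=xB_0$. Consider the part of $X$ where $B\in UB_x$. There $B=vB_x$ for a unique $v$ in the subgroup $U_x\subset U$ generated by the positive roots that $x^{-1}$ makes negative. Define $u'\in U$ by $u't\delta=v^{-1}(ut\delta)v$. This identifies our part, $T_0$-equivariantly over $S$, with
$$S\times U_x\times\{u'\in U;\ (B_x,u'B_{\epsilon(x)})\in\mathcal O_w\}.$$
The last factor is the product of an affine space, on which $T_0$ acts linearly, with the variety
$$\{B'\in UB_{\epsilon(x)};\ (B_x,B')\in\mathcal O_w\}.$$

Fix a reduced word for $w$. Each such $B'$ is joined to $B_x$ by a unique gallery of that type. Following [De], subdivide according to the positions of the terms of this gallery relative to $B_0$. In a nonempty piece, each term is either determined by the preceding one, or varies in a projective line with one or two disjoint sections removed. All of this is $T_0$-equivariant and defined over $\mathbf Z$.

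Thus $X\times^{T_0}E_n$ has a finite filtration whose pieces are towers over $S$. Each step of a tower is a projective space bundle, a vector bundle, or a $\mathbf P^1$-bundle with one or two disjoint sections removed. For each step, the higher direct images with compact support of $\mathbf Q_\ell$ are constant, up to Tate twist. So $R\rho_!\mathbf Q_\ell$ is an iterated extension of shifted twists of $\mathbf Q_\ell$, and (a) follows.

**4.3.** We prove Theorem 4.1. For $t\in T_0$ put
$$\tilde D_t=\{(h,xB_0)\in D\times\mathcal B;\ x^{-1}hx\in U\,t\,((1-\delta)T)\,\delta\}\cong G^0\times_{T_0U}Ut\delta.$$
This is a smooth variety of dimension $\dim G-r$. The map $\mathcal S\to H^*_{G^0}(\tilde D_t)=H^*_{T_0}(\mathrm{pt})$ is surjective. The projection $\pi:\tilde D_t\to D$ is proper. By 1.1(b),(c), its image is a finite union of classes, and $\pi$ is semismall onto that image.

The natural morphism from the projective variety $\mathcal B_g$ to the torus $T/(1-\delta)T$ is locally constant. So we can choose $t$ such that $\xi$ is supported on $\pi^{-1}(g)$.

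Put $\tilde X=\tilde D_t\times_D\mathfrak B_w=G^0\times_{T_0U}X_t$. Then $K_C$ is the kernel of $\mathcal S\to H^*_{G^0}(\tilde X)$. If $g\in D_C$, a choice of $B\in\mathcal B_g^w$ lifts the inclusion $\pi^{-1}(g)\to\tilde D_t$ to $\tilde X$. Hence $[\xi]$ vanishes on $K_C$.

Now suppose that $g\notin D_C$. Let $\mathbf c$ be the class of $g$, and put $d=d_g$. Since $D_C$ is open, it is disjoint from $\bar{\mathbf c}$.

The group $Z(g)$ permutes the components of $\pi^{-1}(g)$, and it does not change their forms because $G^0$ is connected. So the average of $\xi$ under this finite permutation action has the same form as $\xi$, and is therefore nonzero. Hence some $Z(g)$-invariant class $\nu\in H^{2d}(\pi^{-1}(g))$ has nonzero integral over $\xi$.

By the decomposition theorem for semismall maps [BM], the equivariant complex $R\pi_*\mathbf Q_\ell$ has a direct summand $IC(\bar{\mathbf c},\mathcal L)[-2d]$. Here $\mathcal L=R^{2d}\pi_*\mathbf Q_\ell|_{\mathbf c}$, and $IC$ is normalized to start in degree $0$. The class $\nu$ is the value at $g$ of an invariant section of $\mathcal L$, that is, of an element of $H^0_{G^0}(\bar{\mathbf c},IC(\bar{\mathbf c},\mathcal L))$.

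This element gives a class in $H^{2d}_{G^0}(\tilde D_t)$ which restricts to $\nu$ on $\pi^{-1}(g)$ and to zero over $D-\bar{\mathbf c}$. Lift it to $\phi\in\mathcal S$. Since $\tilde X$ lies over $D_C\subset D-\bar{\mathbf c}$, we have $\phi\in K_C$. On the other hand $[\xi](\phi)\ne0$. This completes the proof.

**4.4.** We recall the following from [L5, 1.5, 2.2, 2.5], for connected groups.

(a) If $g$ lies in the stratum indexed by $E$, the forms of the components of $\mathcal B_g$ span a $W$-module isomorphic to $E$. The integer $d_g$ is the lowest degree in which $E$ occurs in $\mathcal S$, and $E$ occurs there once. So this span depends only on $E$.

(b) For an almost simple group, each stratum contains a unipotent class in characteristic $2$ or in characteristic $3$.

(c) A stratum that contains a unipotent class in characteristic $0$ contains one in every characteristic. Conversely, a stratum that contains a unipotent class in characteristic $p$ contains one in characteristic $0$ in the following cases: type $A$; types $B,C,D,F_4$ with $p\ne2$; type $G_2$ with $p\ne3$.

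(d) In characteristic $0$ and type $F_4$ (resp. $G_2$), let $g$ be an element whose semisimple part has centralizer of type $A_2A_2$ (resp. $A_1A_1$). Then the stratum of $g$ contains a unipotent class.

We now prove Theorem 0.5 for $e=1$. By (a) and Theorem 4.1, whether $g$ lies in $D_C$ depends only on the representation $E$ indexing its stratum, and not on $\mathbf k$. By 1.1(c) and 1.2(c), the same is true of the relation $C\diamond\mathbf c$. We may thus write $C\diamond E$.

Let $E_C$ index the stratum of $\Phi(C)$ in characteristic $0$, so that $C\diamond E_C$. Suppose that $C\diamond E$. By (b) and (c), there is a characteristic in which both strata $E$ and $E_C$ contain unipotent classes. By 1.3(b), both of these classes are $\Phi(C)$. Hence $E=E_C$.

In particular, $\Phi(C)$ lies in the stratum $E_C$ in every characteristic, which proves 0.5(b). The map $C\mapsto E_C$ is injective by 1.3(a),(b), which proves 0.5(a).

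**4.5.** Let $g,g'$ be points of $D$ over possibly different algebraically closed fields. We write $g\sim g'$ if $d_g=d_{g'}$ and if $g\in D_C\Leftrightarrow g'\in D_C$ for all elliptic $C$. Theorem 4.1 gives:

(a) *If a cycle of $g$ and a cycle of $g'$ have the same nonzero form, then $g\sim g'$.*

We show:

(b) *Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $\mathbf k_0$. Let $t\in T_0(R)$ have reduction $\bar t$, and let $g\in U(\bar K)t\delta$. Then $g\sim g_0$ for some $g_0\in U(\mathbf k_0)\bar t\delta$.*

We freely replace $K$ by finite extensions. Let $\mathcal C$ be the closure in $D_R$ of the class $\mathbf c$ of $g$. It is flat over $R$. It contains $t\delta$, which is a limit of $T_0$-conjugates of $g$. So its special fibre is nonempty, and hence of pure dimension $\dim\mathbf c$.

The map $\pi$ of 4.3 is proper over $R$, so $\mathcal C$ lies in its image. The special fibre of $\mathcal C$ is therefore a finite union of classes, each meeting $U\bar t\delta$. Choose $g_0\in U\bar t\delta$ in one of these classes of dimension $\dim\mathbf c$.

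By flatness, $g_0$ lifts to a point $g_1\in\mathcal C(R)$. By semicontinuity of the dimension of centralizers, $g_1$ lies in $\mathbf c$ over $\bar K$. The closure in $\mathcal B_R$ of an irreducible component of $\mathcal B_{g_1}$ has a connected special fibre of dimension $d_{g}=d_{g_0}$, contained in $\mathcal B_{g_0}$. This fibre is an effective cycle of $g_0$. It has the same form as the component, since intersection numbers are constant in flat families. Now (b) follows from (a).

**4.6.** Assume that $e>1$. We show:

(a) *Every $g\in D$ satisfies $g\sim g_0$ for some unipotent element $g_0$ of $D$ in characteristic $e$.*

We use the notation of 1.4, and we first reduce to the case where $g$ is isolated. Suppose that $A\ne1$. Then $A$ has a nonzero weight on $\mathfrak g$. Considering the eigenvalues of $s$ on the weight spaces, we find $a_0\in A$ with $\dim Z(a_0s)>\dim H$. We also see that $Z(as)=H$ for generic $a\in A$.

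Choose a point $a\in A(\mathbf k[[x]])$ which reduces to $a_0$ and is generic in this sense. Then $d_{ag}=d_g$. An irreducible component of $\mathcal B_g$ through $B_0$ lies in the $H$-orbit of $B_0$, on which $A$ acts trivially. So it is also a component of $\mathcal B_{ag}$, and $g\sim ag$ by 4.5(a). By 4.5(b), the element $ag$ is equivalent to an element whose semisimple part is conjugate to $a_0s$. By descending induction on $\dim H$, we may assume that $g$ is isolated.

In case 1.4(i), the element $g$ is already unipotent.

In case 1.4(ii), take $R$ of characteristic $0$ and residue characteristic $e$, containing enough roots of unity. Choose $t'\in T_0(R)$, of order a power of $e$, so that $H'=Z(t'\delta)$ has the same roots as $H$. The simple factors of $H$ satisfy the conditions in 4.4(c). So there is a unipotent element $u'\in U\cap H'$ with the same Springer representation as $u$.

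Identify the flag varieties of $H$ and $H'$ with their orbits through $B_0$. The Springer fibres of $u$ and $u'$ are connected, and by 4.4(a) the forms of their components span the same space. Hence $g\sim u't'\delta$ by 4.5(a). Since $t'$ reduces to $1$, 4.5(b) gives an equivalent element of $U\delta$ in characteristic $e$. Such an element is unipotent.

In case 1.4(iii), put $H_1=H$ if $p\ne e$, and $H_1=H^\delta$ if $p=e$. Then $H_1$ has type $A_2A_2$ or $A_1A_1$. If $p=e$, conjugate $u$ under $H$ so that $v$ is trivial in all but one of the permuted factors. In either case, the fixed locus of $u$ in the flag variety of $H$ is then a Springer fibre of $H_1$.

Every unipotent class in type $A$ is Richardson. So, after conjugation, $\mathcal B_g$ has a component $M'B_0$, where $M'\supset T_0$ is a Levi subgroup of $H_1$. Let $W'\subset W^\delta$ be the Weyl group of $M'$. Up to sign, the form of this component is
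$$\phi\mapsto\sum_{y\in W'}\mathrm{sgn}(y)\,y(\phi|_{T_0})\Big/\prod_{\alpha}\alpha,$$
the product running over the positive roots of $M'$. Up to a nonzero scalar, it depends only on $W'$.

In characteristic $0$, the group $(G^0)^\delta$, of type $F_4$ or $G_2$, has a semisimple centralizer with the same Weyl group as $H_1$. So the same form is given by a component of the Springer fibre of an element as in 4.4(d). By 4.4(a),(d), it is also the form of a cycle on the Springer fibre of a unipotent element $u_1\in(G^0)^\delta$. That Springer fibre is $\mathcal B_{u_1\delta}$. Hence $g\sim u_1\delta$, and $u_1\delta$ falls under case (ii). This proves (a).

**4.7.** Let $e>1$, and suppose that $C\diamond\mathbf c$ and $C'\diamond\mathbf c$. By 4.6(a), 1.1(c) and 1.2(c), both relations also hold for a unipotent class in characteristic $e$. By 1.3(b), that class equals both $\Phi(C)$ and $\Phi(C')$. Hence $C=C'$ by 1.3(a).

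Together with 4.4, this proves Theorem 0.5. Since $C\clubsuit\mathbf c$ implies $C\diamond\mathbf c$, it also proves uniqueness in Theorem 0.3.
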